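\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\Op{\operatorname{Op}}
\def\tr{\operatorname{tr}}
\def\SO{\operatorname{SO}}
\def\Gr{\operatorname{Gr}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathcal G}}
\def\e{{\varepsilon}}

\begin{document}

\title[Common zeros of harmonic polynomials]{Common zeros of a positive proportion of harmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every subset of $\RR^n$, $n \ge 3$, we determine the proportion of harmonic polynomials that vanish on it. This proportion is zero unless the set lies, up to codimension two, in the mirrors of a finite reflection group. In particular, a connected hypersurface of a round sphere on which a positive proportion of the Laplace eigenfunctions vanish is totally geodesic. This settles, for spheres of all dimensions, the positive density form of the problem of Bourgain and Rudnick on persistent nodal sets.
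\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface of a compact Riemannian manifold is called persistent if it lies in the nodal sets of Laplace eigenfunctions with arbitrarily large eigenvalues. Bourgain and Rudnick \cite{BR} raised the problem of describing these hypersurfaces. They proved that the persistent analytic curves of the standard flat two-dimensional torus are pieces of closed geodesics. The round sphere is much less understood. Its eigenfunctions are the restrictions of the homogeneous harmonic polynomials, and already for circles of latitude the problem leads to a conjecture of Stieltjes on Legendre polynomials. \par

The same problem arises in the study of harmonic divisors, where one asks how many harmonic polynomials can be multiples of a given polynomial. We mention the work of Flatto, Newman and Shapiro \cite{FNS} on plane curves, of Agranovsky and Krasnov \cite{AK} on quadrics, and of Mangoubi and Weller Weiser \cite{MW} on a circular cone. Reflections provide the obvious examples. If $W$ is a finite reflection group, then one in $|W|$ harmonic polynomials vanishes on the mirrors of $W$. In the plane, such systems of mirrors also govern the injectivity of circular means, by a theorem of Agranovsky and Quinto \cite{AQ}. In higher dimensions there are persistent hypersurfaces which have nothing to do with reflections, such as the Clifford torus in the $3$-sphere. \par

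One may therefore ask whether reflections are at least the only way to make a {\em positive proportion} of the eigenfunctions vanish. Toth and Zelditch \cite{TZ} studied this form of the problem on general manifolds. They excluded vanishing with positive density for hypersurfaces which satisfy a microlocal asymmetry condition and are met by almost every geodesic. These hypotheses do not decide the question on the sphere. For instance, a hypersurface inside a small cap misses most great circles. The purpose of this paper is to give a complete answer for spheres and, more generally, for arbitrary subsets of $\RR^n$. \par

Let $n \ge 3$, and let $H_{\le k}$ be the space of harmonic polynomials on $\RR^n$ of degree at most $k$. We shall see that for every set $S \subseteq \RR^n$ the limit
$$\delta(S) := \lim_{k \to \infty} \frac{\dim \{h \in H_{\le k} \mid h|_S = 0\}}{\dim H_{\le k}}$$
exists. Suppose that $S$ is not Zariski dense, that the components of codimension one of its Zariski closure are hyperplanes, and that the reflections in these hyperplanes generate a finite group $W$. Then $\delta(S) = 1/|W|$. In all other cases, $\delta(S) = 0$ (Theorem \ref{main} and Corollary \ref{sets}). The statement is false for $n = 2$. \par

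For cones we prove a finer result, which treats each degree separately. It implies that if a subsequence of positive upper density of an orthonormal basis of eigenfunctions of the sphere vanishes on a connected smooth hypersurface, however small, then this hypersurface lies in a great sphere (Corollary \ref{sphere}). We do not decide which hypersurfaces carry an infinite sequence of density zero. \par

The proof for cones starts from the fact that a subspace of positive density in the spherical harmonics correlates with the Gaussian beams along a set of great circles of positive measure. Each of these circles is then an atom of a semiclassical measure. The reflection law for the Dirichlet condition, as in G\'erard and Leichtnam \cite{GL}, carries an atom to an atom of the same mass. Hence only finitely many circles can be reached by repeated reflections in the cone. This gives no information on circles that miss the cone. To handle them we show that a non-real point of intersection already rules out an atom. The finiteness of the orbits thus becomes an algebraic condition, which spreads to almost every great circle. It fails near a curved point of the cone, where a billiard trajectory can make arbitrarily many short bounces. \par

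For a hypersurface that is not a cone, the above result only describes the leading form of its equation. To control the lower terms we degenerate the hypersurface to a cylinder over a plane curve, for which the harmonic multiples can be counted directly. \par

Section 1 collects elementary facts on harmonic divisors and computes the density for unions of hyperplanes. Section 2 contains the two lemmas on semiclassical measures, and Section 3 applies them to cones. Cylinders over plane curves are treated in Section 4. In Section 5 we pass from the leading form to the given polynomial. \par

Our references for spherical harmonics and for semiclassical analysis are \cite{SW} and \cite{Zw}.

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Harmonic divisors}

Unless stated otherwise, $n \ge 3$. Let $H \subseteq \CC[x] = \CC[x_1,\ldots,x_n]$ be the space of harmonic polynomials and $H_k$ its homogeneous part of degree $k$. The dimension $N_k$ of $H_k$ grows like $k^{n-2}$. For a nonzero real polynomial $P$ we set
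$$D_k(P) := \dim \bigl(H_{\le k} \cap (P)\bigr), \qquad \bar\delta(P) := \limsup_{k \to \infty} \frac{D_k(P)}{\dim H_{\le k}}.$$
We write $\delta(P)$ for $\bar\delta(P)$ if the limit exists. \par

We call a nonzero polynomial $G$ a {\em degeneration} of $P$ if it is a coefficientwise limit of polynomials $c_j\, P \circ g_j$, where the $c_j$ are nonzero real numbers and the $g_j$ are similarities of $\RR^n$. For example, if $P$ has degree $d$, its leading form is the limit of $\e^dP(x/\e)$ for $\e \to 0$.

\begin{Lemma} \label{limit}
If $G$ is a degeneration of $P$, then $D_k(G) \ge D_k(P)$ for all $k$. In particular, $\bar\delta(G) \ge \bar\delta(P)$.
\end{Lemma}

\begin{proof}
Let $P_j = c_j\, P \circ g_j \to G$. Since similarities preserve $H_{\le k}$, the spaces $H_{\le k} \cap (P_j)$ have dimension $D_k(P)$. Along a subsequence they converge to a subspace $V$ of $H_{\le k}$ of the same dimension. Every $h \in V$ is a limit of products $P_jq_j$ with $\deg q_j \le k$. Multiplication by $G$ is injective, so the $q_j$ are bounded. Hence $h \in (G)$.
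\end{proof}

The next observation goes back to Brelot and Choquet \cite{BC}.

\begin{Lemma} \label{square}
A real homogeneous polynomial which divides a nonzero harmonic polynomial is squarefree.
\end{Lemma}

\begin{proof}
Otherwise there is a nonzero $h = A^2g \in H_k$, where $A$ is a nonconstant real form. On the unit sphere, $h$ is orthogonal to all polynomials of degree less than $k$. Thus $\int A^2|g|^2 = \int h \bar g = 0$, which is impossible.
\end{proof}

\begin{Proposition} \label{mirrors}
Let $P$ be a product of pairwise non-proportional real polynomials of degree one. Let $W$ be the group generated by the reflections in their zero sets. \par
{\rm (a)} If $W$ is infinite, then $H \cap (P) = 0$. \par
{\rm (b)} If $W$ is finite, then $\delta(P) = 1/|W|$.
\end{Proposition}

\begin{proof}
By the reflection principle, a harmonic polynomial vanishes on a hyperplane if and only if it is odd under the corresponding reflection. Therefore,
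$$H \cap (P) = \{h \in H \mid h \circ w = \det(w)h \text{ for all } w \in W\}.$$

If this space contains some $h \neq 0$, then $h$ vanishes on all images of the given hyperplanes under $W$. So there are only finitely many such images, and a subgroup of finite index of $W$ preserves the signed distance to each given hyperplane. For $w$ in this subgroup, $wx - x$ is orthogonal to the normals of the given hyperplanes. It also lies in their span, because $w$ is a product of the given reflections. Hence $w = 1$. This proves (a). \par

If $W$ is finite, it has a fixed point, which we take as the origin. We have
$$\sum_{k \ge 0} \tr(w|H_k)\,t^k = \frac{1-t^2}{\det(1-tw)}.$$
For $w \neq \pm 1$ all poles of this function have order at most $n-2$, so $\tr(w|H_k) = O(k^{n-3})$. For $w = -1$ the trace is $(-1)^kN_k$. In both cases $\tr(w|H_{\le k}) = O(k^{n-2})$. Now (b) follows from $D_k(P) = |W|^{-1}\sum_w \det(w)\tr(w|H_{\le k})$.
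\end{proof}

The following lemma reduces the study of arbitrary sets to that of a single polynomial. Note that the ideal of a subset of $\RR^n$ is generated by real polynomials.

\begin{Lemma} \label{gcd}
Let $I \neq 0$ be the ideal in $\CC[x]$ of a set $S \subseteq \RR^n$, and let $P$ be a real greatest common divisor of the elements of $I$. Then
$$\dim (H_{\le k} \cap I) = D_k(P) + O(k^{n-2}).$$
\end{Lemma}

\begin{proof}
We have $I = PJ$, where $J$ is the unit ideal or has height at least two. Division by $P$ embeds $(H_{\le k} \cap (P))/(H_{\le k} \cap I)$ in the image of $\CC[x]_{\le k}$ in $\CC[x]/J$. This image has dimension $O(k^{n-2})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concentration on great circles}

Let $\Sigma \subset \RR^n$ be the unit sphere, and give $H_k$ the inner product of $L^2(\Sigma)$. Let $\GG$ be the space of oriented great circles, with its rotation invariant probability measure $d\gamma$. We view $\gamma \in \GG$ also as an oriented plane of $\RR^n$ and as an orbit of the geodesic flow in the unit cotangent bundle $S^*\Sigma$. \par

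If $a,b$ is a positive orthonormal basis of $\gamma$, the {\em Gaussian beam} along $\gamma$ is
$$e_{\gamma,k}(x) := c_k\bigl((a+ib)\cdot x\bigr)^k \in H_k,$$
where $c_k > 0$ is chosen so that $\|e_{\gamma,k}\| = 1$. It depends on the basis only through a factor of modulus one. Since $H_k$ is an irreducible representation of $\SO(n)$, Schur's lemma gives
\begin{equation} \label{identity}
h = N_k \int_\GG \langle h, e_{\gamma,k}\rangle\, e_{\gamma,k}\, d\gamma \qquad (h \in H_k).
\end{equation}

We use the semiclassical parameter $\hbar = (k(k+n-2))^{-1/2}$ and write $\Op(b)$ for a quantization of $b \in C_c^\infty(T^*\Sigma)$. We need two standard facts \cite{Zw}. \par

(S1) Every sequence of unit vectors $h_k \in H_k$ with $k \to \infty$ has a subsequence such that $\langle \Op(b)h_k,h_k\rangle \to \int b\, d\mu$ for all $b$. Here $\mu$ is a probability measure on $S^*\Sigma$ which is invariant under the geodesic flow. Hence $\mu$ is the average of the uniform measures on the orbits with respect to a probability measure $m$ on $\GG$. We call $m$ the {\em limit measure} of the subsequence. \par

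(S2) If $C \subseteq \GG$ is compact and the support of $b$ meets no orbit $\gamma \in C$, then $\|\Op(b)e_{\gamma,k}\| = O(k^{-\infty})$ uniformly for $\gamma \in C$. Moreover, $\|\Op(b)e_{\gamma,k} - e_{\gamma,k}\| \to 0$ if $b = 1$ near $\gamma$. This follows from elliptic regularity. Indeed, $e_{\gamma,k}$ is a joint eigenfunction of the Laplacian and of the rotations in the plane $\gamma$, and the corresponding angular momentum takes the value $1$ on $S^*\Sigma$ only along $\gamma$. \par

In the rest of this section, $P$ is a real homogeneous polynomial of degree $d \ge 1$, and $m$ is the limit measure of a sequence of unit vectors $h_k \in H_k \cap (P)$. We first examine the non-real zeros of $P$.

\begin{Lemma} \label{real}
If $m(\{\gamma_0\}) > 0$, then the restriction of $P$ to the plane $\gamma_0$ is zero or a product of real linear forms.
\end{Lemma}

\begin{proof}
We may assume that $\gamma_0$ is the $(x_1,x_2)$-plane. Let $x(z,w,y)$ denote the point of $\CC^n$ with $x_1+ix_2 = z$, $x_1-ix_2 = w$ and $(x_3,\ldots,x_n) = y$. \par

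Suppose that the assertion fails. The real points of the projective line $y = 0$ are those with $|z| = |w|$, and complex conjugation interchanges $|z|$ and $|w|$. So $P(x(1,s,0))$ is a nonzero polynomial in $s$ with a root in the open unit disc. Hence there are $r < 1$ and a compact neighborhood $U$ of $\gamma_0$ such that $P(gx(1,s,0))$ is nonzero and has a root with $|s| < r$ for every $g \in \SO(n)$ with $g\gamma_0 \in U$. On the domain $D := \{(s,\eta) \in \CC \times \CC^{n-2} \mid |s| < r,\ |\eta| < 1\}$ we consider the functions
$$f_{g,k}(s,\eta) := c_k^{-1}\, h_k\bigl(gx(1,s,\eta/\sqrt k)\bigr).$$
The value of $h \in H_k$ at $x(1,0,0)$ is its coefficient of $z^k$, which equals $c_k\langle h,e_{\gamma_0,k}\rangle$. Therefore,
\begin{equation} \label{center}
|f_{g,k}(0,0)| = |\langle h_k, e_{g\gamma_0,k}\rangle|.
\end{equation}

We begin with a bound for $f_{g,k}$ in the mean. Let $E_k(x)$ be the squared norm of the evaluation at $x \in \CC^n$, regarded as a functional on $H_k$. By Schur orthogonality,
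$$N_k\int_{\SO(n)} |h_k(gx)|^2\,dg = E_k(x).$$
Put $\nu = (n-2)/2$ and define $A \ge B \ge 0$ by $A + B = 2|x|^2$ and $AB = |x\cdot x|^2$. By the formula for the zonal harmonics \cite[Chapter IV]{SW}, $E_k(x)$ is, up to a factor depending only on $k$, the coefficient of $t^k$ in $(1-At)^{-\nu}(1-Bt)^{-\nu}$. At $x(1,0,0)$ we have $A = 1$, $B = 0$ and $E_k = c_k^2$. Thus
$$c_k^{-2}E_k(x) = \sum_{j=0}^k \frac{\beta_j\beta_{k-j}}{\beta_k}A^{k-j}B^j, \qquad \beta_j := \binom{\nu+j-1}{j}.$$
At $x(1,s,\eta/\sqrt k)$ we have $A = 1 + O(1/k)$ and $B = |s|^2 + O(1/k)$, uniformly on $D$. Since $\beta_j$ is comparable to $(1+j)^{\nu-1}$ and $\nu \ge 1/2$, we also have $\beta_{k-j}/\beta_k = O(1+j)$. So the above sum is bounded, and we obtain
\begin{equation} \label{mean}
N_k \int_{\SO(n)} \|f_{g,k}\|_{L^2(D)}^2\, dg = O(1).
\end{equation}

Next we claim that there are numbers $\e_k \to 0$ such that
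\begin{equation} \label{small}
|f_{g,k}(0,0)| \le \e_k\|f_{g,k}\|_{L^2(D)} \quad \text{whenever } g\gamma_0 \in U.
\end{equation}
Otherwise, Montel's theorem gives a subsequence and rotations $g_k \to g$ with $g\gamma_0 \in U$ such that $f_{g_k,k}/\|f_{g_k,k}\|_{L^2(D)}$ converges locally uniformly on $D$ to a holomorphic function $f$ with $f(0,0) \neq 0$. From $\Delta = 4\partial_z\partial_w + \Delta_y$ and Euler's identity we get
$$4\Bigl(1 - \frac{1 + s\partial_s + \eta\cdot\partial_\eta}{k}\Bigr)\partial_sf_{g_k,k} + \Delta_\eta f_{g_k,k} = 0.$$
Hence $4\partial_sf + \Delta_\eta f = 0$. Let $s_0$ be a root of $P(gx(1,s,0))$ with $|s_0| < r$. For fixed $\eta$, the polynomials $P(g_kx(1,s,\eta/\sqrt k))$ have roots converging to $s_0$. Since $P$ divides $h_k$, it follows that $f(s_0,\eta) = 0$ for all $\eta$. By the differential equation, all derivatives of $f$ vanish along $s = s_0$. So $f = 0$, a contradiction. \par

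Using \eqref{identity} we write $h_k = h_k' + h_k''$, where $h_k'$ is the integral over $U$. By the Cauchy--Schwarz inequality and \eqref{identity}--\eqref{small},
$$\|h_k'\|^2 \le N_k\int_U |\langle h_k,e_{\gamma,k}\rangle|^2\,d\gamma = O(\e_k^2).$$
Choose a symbol $b$ which equals $1$ on the orbit $\gamma_0$ and is supported sufficiently close to it. Then $\|\Op(b)h_k''\| \to 0$ by (S2). Therefore, $m(\{\gamma_0\}) \le \int |b|^2d\mu = \lim \|\Op(b)h_k\|^2 = 0$, contrary to the assumption.
\end{proof}

Now we turn to the real zeros. Let $Y$ be the smooth hypersurface of $\Sigma$ on which $P = 0$ and $\nabla P \neq 0$. For $p \in Y$ we denote by $R_p$ the reflection
\begin{equation} \label{reflection}
R_p(x) := x - 2\,\frac{x \cdot \nabla P(p)}{\nabla P(p)\cdot \nabla P(p)}\,\nabla P(p).
\end{equation}
It fixes $p$ by Euler's identity. If $\gamma$ crosses $Y$ transversally at $p$, then $R_p\gamma$ is the great circle obtained from $\gamma$ by the law of billiards. The following lemma is a local form of the invariance of semiclassical measures under reflections \cite{GL}. We include the usual commutator argument.

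\begin{Lemma} \label{atoms}
If $\gamma$ crosses $Y$ transversally at $p$, then $m(\{\gamma\}) = m(\{R_p\gamma\})$.
\end{Lemma}

\begin{proof}
Take Fermi coordinates $(t,y)$ centered at $p$, where $t$ is the signed distance to $Y$, and let $(\tau,\eta)$ be the dual coordinates. The covectors of $\gamma$ and $R_p\gamma$ at $p$ are $(\pm\tau_0,\eta_0)$ with $\tau_0 \neq 0$. Let $v_k$ be the product of $h_k$ with the square root of the volume density. Then $Lv_k = 0$, where
$$L = (\hbar D_t)^2 + L'(t,y,\hbar D_y)$$
is a formally self-adjoint differential operator with principal symbol $\ell = \tau^2 + |\eta|_{t,y}^2 - 1$. \par

Let $a(t,y,\eta)$ be smooth with compact support in a small neighborhood of $(0,0,\eta_0)$ on which $|\eta|_{t,y} < 1$. Put $A = \chi\, a(t,y,\hbar D_y)\chi$, where $\chi$ is a cutoff in the chart which equals $1$ near the projection of the support of $a$. Both $v_k$ and $Av_k$ vanish for $t = 0$. So integration by parts produces no boundary terms, and
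$$\int_{t > 0} \frac{i}{\hbar}[L,A]v_k \cdot \overline{v_k}\; dt\,dy = 0.$$
Since $v_k$ is microlocalized to $\ell = 0$, we may insert a compactly supported cutoff in $\hbar D_t$ at the cost of an error $o(1)$. The commutator then becomes a pseudodifferential operator whose principal symbol near $\ell = 0$ is the Poisson bracket $\{\ell,a\}$. On the support of $a$, the orbits are transversal to $t = 0$. Hence $\mu$ does not charge the part of $t = 0$ in this support, and we may pass to the limit:
$$\int_{t > 0} \{\ell,a\}\, d\mu = 0.$$

Integrating first along the orbits, we find that $\int_\GG (a^+ - a^-)\,dm = 0$. Here $a^+$ and $a^-$ denote the sums of the values of $a$ at the points where an orbit crosses $t = 0$ with $\tau > 0$ and with $\tau < 0$, respectively. A great circle has at most $2d$ transversal crossings with $Y$. Now let $0 \le a \le 1$ and $a(0,0,\eta_0) = 1$, and shrink the support of $a$ to this point. The assertion follows by dominated convergence.
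\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Homogeneous divisors}

Let $P$ be a squarefree real homogeneous polynomial of degree $d \ge 1$, and let $Y$ be as above. We call a real or complex plane through the origin {\em regular} if the restriction of $P$ to it has exactly $d$ distinct zero lines. A regular great circle meets the zero set of $P$ only in points of $Y$, and it does so transversally. The {\em reflection class} of $\gamma \in \GG$ is the set of all great circles which can be obtained from $\gamma$ by finitely many reflections at transversal crossings with $Y$. \par

For an integer $N$, let $\GG_N$ be the set of those $\gamma$ whose reflection class has at most $N$ elements and consists of regular planes with $d$ real zero lines.

\begin{Lemma} \label{finite}
If $\limsup_k \dim (H_k \cap (P))/N_k > 0$, then $\GG_N$ is not a null set for some $N$.
\end{Lemma}

\begin{proof}
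Let $\Pi_k$ be the orthogonal projection of $H_k$ onto $H_k \cap (P)$, and put $\rho_k(\gamma) = \|\Pi_ke_{\gamma,k}\|^2$. Then $0 \le \rho_k \le 1$, and $\int_\GG \rho_k\,d\gamma = \tr(\Pi_k)/N_k$ by \eqref{identity}. By Fatou's lemma, the set $E$ on which $\limsup \rho_k > 0$ has positive measure. \par

The pairs $(\gamma,p)$ such that $\gamma$ crosses $Y$ transversally at $p$ form a manifold, whose projection to $\GG$ is a local diffeomorphism. The map $(\gamma,p) \mapsto (R_p\gamma,p)$ is a smooth involution of this manifold. Since the non-regular planes form a null set, it follows that for almost every $\gamma$ the whole reflection class is regular. \par

Take such a $\gamma$ in $E$. Along a subsequence we have $\rho_k(\gamma) \ge c > 0$, and the unit vectors $h_k = \Pi_ke_{\gamma,k}/\|\Pi_ke_{\gamma,k}\|$ have a limit measure $m$. Note that $|\langle h_k,e_{\gamma,k}\rangle|^2 = \rho_k(\gamma)$. If $b = 1$ near the orbit $\gamma$, then (S2) gives
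$$c \le \liminf |\langle \Op(b)^*h_k,e_{\gamma,k}\rangle|^2 \le \int |b|^2d\mu.$$
Hence $m(\{\gamma\}) \ge c$. By Lemma \ref{atoms}, every member of the reflection class of $\gamma$ is an atom of the same mass. So this class is finite. By Lemma \ref{real}, its members have only real zero lines. Thus almost all of $E$ lies in the union of the sets $\GG_N$.
\end{proof}

Because all zero lines are real, the condition defining $\GG_N$ can be continued to complex planes. This leads to the following rigidity.

\begin{Lemma} \label{flat}
If $\GG_N$ is not a null set, then $P$ is a product of real linear forms.
\end{Lemma}

\begin{proof}
We forget the orientations and work in the complex Grassmannian $\Gr(2,\CC^n)$, in which $\GG_N$ is Zariski dense. Formula \eqref{reflection} defines $R_p$ for every complex zero $p$ of $P$ with $\nabla P(p)\cdot\nabla P(p) \neq 0$, and $R_p$ depends only on the line through $p$. \par

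Put $\Omega_0 = \Gr(2,\CC^n)$. Let $\Omega_{j+1}$ be the set of regular planes for which the reflections at all $d$ zero lines are defined and lead to planes in $\Omega_j$. The zero lines form a finite unramified cover of the regular locus. So the sets $\Omega_j$ are Zariski open. They all contain $\GG_N$. For $\gamma \in \Omega_j$, let $n_j(\gamma)$ be the number of planes obtained from $\gamma$ by at most $j$ such reflections. Locally these planes are the values of finitely many holomorphic functions of $\gamma$. Hence the constructible subset of $\Omega_j$ on which $n_j \le N$ is closed. It contains $\GG_N$, because only real zero lines occur there. Therefore,
\begin{equation} \label{bounded}
n_j(\gamma) \le N \quad \text{for all } j \text{ and all } \gamma \in \Omega_j.
\end{equation}

Suppose that the second fundamental form of $Y$ in $\Sigma$ is nonzero on a unit tangent vector $v$ at a point $p$. We can choose Fermi coordinates $(t,y)$, a number $\kappa > 0$ and a neighborhood of $(p,v)$ in the unit tangent bundle on which the geodesics satisfy
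$$-2\kappa \le \ddot t \le -\kappa, \qquad \dot y_1 > 0.$$
As long as it stays in this neighborhood, a geodesic leaving $Y$ with $\dot t = \e > 0$ returns to $Y$ within time $2\e/\kappa$, and it does so with $0 < |\dot t| \le 2\e$. Put $j = 2dN+1$. If we start close to $(p,v)$ with $\e$ sufficiently small, we obtain a billiard trajectory with $j$ transversal reflections. They take place at distinct points since $y_1$ increases. The initial circles of these trajectories fill an open set, so we may choose one in $\Omega_{j+1}$. Then all segments of the trajectory lie on regular great circles. Each of these contains at most $2d$ points of $Y$. So more than $N$ planes occur, which contradicts \eqref{bounded}. \par

Thus $Y$ is totally geodesic. Take $\gamma \in \GG_N$. Near each of its $d$ zero lines, the zero set of $P$ contains an open piece of a real hyperplane that meets $\gamma$ exactly in this line. We obtain $d$ pairwise non-proportional real linear factors of $P$.
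\end{proof}

\begin{Theorem} \label{cones}
Let $P$ be a nonconstant real homogeneous polynomial. Then
$$\dim (H_k \cap (P)) = o(N_k),$$
unless $P$ is a product of pairwise non-proportional real linear forms whose reflections generate a finite group.
\end{Theorem}

\begin{proof}
Suppose that the estimate fails. Then $P$ is squarefree by Lemma \ref{square}, and it is a product of real linear forms by Lemmas \ref{finite} and \ref{flat}. The group is finite by Proposition \ref{mirrors}(a).
\end{proof}

\begin{Corollary} \label{sphere}
Let $S$ be a connected smooth hypersurface of $\Sigma$, not necessarily closed, which is not contained in a great sphere. Then
$$\dim\{h \in H_k \mid h|_S = 0\} = o(N_k).$$
In particular, in any orthonormal basis of Laplace eigenfunctions of $\Sigma$, ordered by the eigenvalues, the members which vanish on $S$ have density zero.
\end{Corollary}

\begin{proof}
We may assume that the ideal of the cone over $S$ is nonzero. Write it as $PJ$ as in the proof of Lemma \ref{gcd}, with $P$ real and homogeneous. The zero set of $J$ has codimension at least two, so $P$ vanishes on a dense subset of $S$, and hence on $S$. If the estimate fails, then $S$ lies in finitely many great spheres by Theorem \ref{cones}. The normal line of $S$ in $\Sigma$ then takes finitely many values on a dense subset. By continuity it is constant, and $S$ lies in a single great sphere.
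\end{proof}

One cannot conclude that only finitely many eigenfunctions vanish on $S$.

\begin{Example}
{\rm On $\RR^4 = \CC^2$ the polynomials $(z_1z_2)^j(|z_1|^2 - |z_2|^2)$ are harmonic for all $j \ge 0$. They vanish on the Clifford torus $|z_1| = |z_2|$ of the $3$-sphere.}
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cylinders over plane curves}

In this section we write $x = (u,y) \in \RR^2 \times \RR^{n-2}$ and use polar coordinates $(r,\theta)$ for $u$. Let $Q(u)$ be a product of $m \ge 2$ pairwise non-proportional real linear forms, with zero lines at the angles $\theta_1,\ldots,\theta_m \in [0,\pi)$. We identify a binary form with its restriction to the unit circle, which is a function of $\theta$. For $s \in \ZZ$, let $V_s \subseteq \CC^m$ be the span of the vectors $(e^{is\theta_j})_j$ and $(e^{-is\theta_j})_j$. \par

Let $G(u)$ be a real polynomial with leading form $Q$ which is not a translate of $Q$. Let $G_{m-q}$ be its highest nonzero homogeneous component below $Q$, so that $1 \le q \le m$. Near infinity, the curve $G = 0$ has branches given by power series in $1/r$ of the form
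\begin{equation} \label{branch}
\theta = \theta_j + a_jr^{-q} + O(r^{-q-1}), \qquad a_j = -\,G_{m-q}(\theta_j)/Q'(\theta_j).
\end{equation}
The real vector $a = (a_1,\ldots,a_m)$ is nonzero because $G_{m-q}$ has degree less than $m$.

\begin{Lemma} \label{vector}
After a translation of $G$, we have $a \notin V_s$ for some $s \in \{-q,-q+2,\ldots,q\}$.
\end{Lemma}

\begin{proof}
Translations change the vector $(G_{m-1}(\theta_j)/Q'(\theta_j))_j$ by arbitrary real elements of $V_1$. So we may assume that either $q = 1$ and $a \notin V_1$, or $q \ge 2$. It remains to treat the second case. \par

Let $q$ be even, and suppose that $a \in V_0 \cap V_2$. Then a combination of $\cos 2\theta$ and $\sin 2\theta$ takes the same nonzero value at all $\theta_j$. This forces $m = 2$, so $q = 2$ and $G_{m-q}$ is a constant. But $Q'(\theta_1)$ and $Q'(\theta_2)$ have opposite signs, which contradicts $a \in V_0$. \par

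Let $q \ge 3$ be odd, and suppose that $a \in V_1 \cap V_3$. Then $a_j = \lambda(\theta_j)$ for a nonzero real linear form $\lambda$, and $\lambda$ agrees with a combination of $\cos 3\theta$ and $\sin 3\theta$ at all $\theta_j$. The difference is the restriction of a nonzero cubic form. Hence $m = q = 3$, and $a_j = c/Q'(\theta_j)$ for a constant $c$. The function $\lambda/Q$ has period $\pi$ and tends to zero for $|\operatorname{Im}\theta| \to \infty$. So the sum of its residues at the $\theta_j$ vanishes. This means $\sum a_j^2 = 0$, a contradiction.
\end{proof}

\begin{Proposition} \label{cylinder}
As a polynomial on $\RR^n$, $G$ satisfies $D_k(G) = O(k^{n-2})$. In particular, $\delta(G) = 0$.
\end{Proposition}

\begin{proof}
We translate $G$ as in Lemma \ref{vector}. Let $s_0$ be the least element of $\{-q,-q+2,\ldots,q\}$ with $a \notin V_{s_0}$. Let $T_k \subseteq H_k$ be the space of the components of degree $k$ of the elements of $H_{\le k} \cap (G)$. Since $D_k(G) = \sum_{j \le k}\dim T_j$, it suffices to show that $\dim T_k = O(k^{n-3})$. \par

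Let $h = h_k + h_{k-1} + \cdots \in H_{\le k}\cap (G)$, where $h_j \in H_j$. Substituting \eqref{branch} into $h$ gives zero. Comparing the terms of total degree $k$ and $k-q$ in $(r,y)$, we obtain
\begin{align}
h_k(r,\theta_j,y) &= 0, \label{first}\\
h_{k-q}(r,\theta_j,y) + a_jr^{-q}\,\partial_\theta h_k(r,\theta_j,y) &= 0. \label{second}
\end{align}

For $l \ge 0$ and $\varphi \in \CC[y]$ put
$$B_l\varphi := \sum_{\nu \ge 0} \frac{(-1)^\nu (r/2)^{l+2\nu}}{\nu!\,(l+\nu)!}\,\Delta_y^\nu\varphi.$$
Separation of variables gives a unique expansion $h_k = \sum_{l \in \ZZ} e^{il\theta}B_{|l|}\varphi_l$, where $\varphi_l$ is a form of degree $k - |l|$ in $y$. Looking at the lowest power of $r$, we see that a finite sum $\sum_{l \ge 0} B_l\psi_l$ vanishes only if all $\psi_l$ vanish. Moreover, the operators $B_l$ satisfy the Bessel recurrence $(2l/r)B_l = B_{l-1} + B_{l+1}\Delta_y$ for $l \ge 1$. Hence for $l \ge q$,
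\begin{equation} \label{bessel}
r^{-q}B_l = \sum_{s = -q,-q+2,\ldots,q} c_{l,s}\,B_{l+s}\,\Delta_y^{(s+q)/2} \quad \text{with } c_{l,s} > 0.
\end{equation}

By \eqref{first} we have $\varphi_0 = 0$ and $\varphi_{-l} = -e^{2il\theta_j}\varphi_l$ for all $l > 0$ and all $j$. Therefore,
$$\partial_\theta h_k(r,\theta_j,y) = \sum_{l > 0} 2il\,e^{il\theta_j}B_l\varphi_l.$$
If $\varphi_l \neq 0$, then $e^{2il\theta_j}$ does not depend on $j$. In this case,
\begin{equation} \label{twist}
(a_je^{il\theta_j})_j \in V_{l+s} \ \Longleftrightarrow\ a \in V_s.
\end{equation}

Let $T_k'$ be the subspace of $T_k$ on which $\varphi_l = 0$ for $|l| < q$. Its codimension is $O(k^{n-3})$. Suppose that $0 \neq h_k \in T_k'$, and let $l_0$ be the least positive index with $\varphi_{l_0} \neq 0$. We consider the coefficient of $B_{l_0+s_0}$ in \eqref{second} as a vector indexed by $j$. The contribution of $h_{k-q}$ lies in $V_{l_0+s_0}\otimes\CC[y]$. By \eqref{bessel}, it follows that
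$$\sum_{l + s = l_0+s_0,\ l \ge l_0} l\,c_{l,s}\,(a_je^{il\theta_j})_j \otimes \Delta_y^{(s+q)/2}\varphi_l\ \in\ V_{l_0+s_0}\otimes \CC[y].$$
The terms with $l > l_0$ have $s < s_0$, so they lie in this space by \eqref{twist}. On the other hand, $(a_je^{il_0\theta_j})_j \notin V_{l_0+s_0}$. Hence $\Delta_y^{(s_0+q)/2}\varphi_{l_0} = 0$, and in particular $\Delta_y^q\varphi_{l_0} = 0$. \par

Filtering $T_k'$ by $l_0$, we conclude that $\dim T_k'$ is at most the dimension of the kernel of $\Delta_y^q$ on $\CC[y]_{\le k}$. Since $\Delta_y^q$ maps $\CC[y]_{\le k}$ onto $\CC[y]_{\le k-2q}$, this dimension is $O(k^{n-3})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Passage from the leading form}

Lemma \ref{limit} and Theorem \ref{cones} describe the leading form of a polynomial $P$ with $\bar\delta(P) > 0$. In this section we use finer degenerations to show that the lower terms cannot smooth the crossings of its hyperplanes. We first extend Proposition \ref{cylinder} to polynomials whose lower terms involve all variables.

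\begin{Lemma} \label{pencil}
Let $Q(u)$ be as in Section {\rm 4}, and let $G(u,y)$ be a real polynomial with leading form $Q$. If $\bar\delta(G) > 0$, then $G$ is a translate of $Q$.
\end{Lemma}

\begin{proof}
Write $G = Q(u) + \sum_{|\alpha| < m} g_\alpha(y)u^\alpha$, where $\deg g_\alpha < m - |\alpha|$. If all $g_\alpha$ are constant, the assertion follows from Proposition \ref{cylinder}. Otherwise put
$$\omega := \max_\alpha \frac{\deg g_\alpha}{m - |\alpha|},$$
so that $0 < \omega < 1$. Let $g_\alpha^*$ be the leading form of $g_\alpha$ if $\alpha$ attains this maximum, and let $g_\alpha^* = 0$ otherwise. Choose $y_0 \in \RR^{n-2}$ such that some $g_\alpha^*(y_0)$ is nonzero. Then
$$\lim_{t \to \infty} t^{-\omega m}\,G(t^\omega u,\, ty_0 + t^\omega y) = Q(u) + \sum_\alpha g_\alpha^*(y_0)u^\alpha$$
is a degeneration of $G$ which depends only on $u$ and differs from $Q$. It has no terms of degree $m-1$, because $g_\alpha$ is constant for $|\alpha| = m-1$. Every translate of $Q$ other than $Q$ has such terms, since $Q$ has two independent linear factors. So this degeneration has density zero by Proposition \ref{cylinder}, which contradicts Lemma \ref{limit}.
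\end{proof}

We can now prove the main result. A nonzero constant is regarded as a multiple of the empty product, for which the group $W$ is trivial.

\begin{Theorem} \label{main}
Let $P$ be a nonzero real polynomial in $n \ge 3$ variables. Suppose that $P$ is, up to a constant, a product of pairwise non-proportional real polynomials of degree one, and that the reflections in their zero sets generate a finite group $W$. Then $\delta(P) = 1/|W|$. In all other cases, $\delta(P) = 0$.
\end{Theorem}

\begin{proof}
Let $d = \deg P \ge 2$ and $\bar\delta(P) > 0$. By Proposition \ref{mirrors}, we only have to show that $P$ is a product of pairwise non-proportional real factors of degree one. By Lemma \ref{limit} and Theorem \ref{cones}, its leading form $P_d$ is a product of pairwise non-proportional real linear forms $\ell_1,\ldots,\ell_d$. Put $F_\e(x) = \e^dP(x/\e)$, so that $F_\e \to P_d$ for $\e \to 0$. \par

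Let $\Lambda$ run through the subspaces $\{\ell_i = \ell_j = 0\}$, $i \neq j$, and let $m_\Lambda$ be the number of forms $\ell_i$ that vanish on $\Lambda$. Then
\begin{equation} \label{pairs}
\sum_\Lambda \binom{m_\Lambda}{2} = \binom d2.
\end{equation}
Let $E \subset \RR^n$ be a general affine plane and $E_0$ the parallel plane through the origin. Then $E_0$ is complementary to every $\Lambda$. Since $n \ge 3$, the point $p_\Lambda = E \cap \Lambda$ is a zero only of those $\ell_i$ which vanish on $\Lambda$. In particular, the points $p_\Lambda$ are distinct. \par

We claim that for all small $\e > 0$, the polynomial $F_\e$ has a zero of multiplicity at least $m_\Lambda$ on $E$ close to $p_\Lambda$. Write $m = m_\Lambda$ and $p = p_\Lambda$. For a polynomial $F$ put
$$\sigma(F,x) := \max_{|\alpha| < m} |\partial^\alpha F(x)|^{1/(m-|\alpha|)}.$$
Choose a closed disc in $E$ around $p$ on which $\sigma(P_d,\cdot)$ vanishes only at $p$. Let $\sigma_\e$ be the minimum of $\sigma(F_\e,\cdot)$ on this disc, attained at $p_\e$. Then $\sigma_\e \to 0$ and $p_\e \to p$. Suppose that $\sigma_\e > 0$ along a sequence $\e \to 0$, and consider
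$$G_\e(x) := \sigma_\e^{-m}F_\e(p_\e + \sigma_\e x).$$
The coefficients of $G_\e$ in degrees less than $m$ are bounded, and those in degrees greater than $m$ tend to zero. Its component of degree $m$ tends to the lowest form $Q$ of $P_d$ at $p$, which is a nonzero multiple of the product of the $\ell_i$ vanishing on $\Lambda$. So a subsequence converges to a degeneration $G$ of $P$ with leading form $Q$. By Lemma \ref{limit} and Lemma \ref{pencil}, applied to the splitting $\RR^n = \Lambda^\perp \times \Lambda$, the polynomial $G$ is a translate of $Q$. Hence $\sigma(G,\cdot)$ vanishes on a translate of $\Lambda$, and so at some point of $E_0$. But for every $x \in E_0$, the minimality of $\sigma_\e$ gives
$$\sigma(G,x) = \lim \sigma_\e^{-1}\sigma(F_\e, p_\e + \sigma_\e x) \ge 1.$$
This contradiction proves the claim. \par

The restriction of $F_\e$ to $E$ defines a complex plane curve of degree $d$. This curve is reduced because the leading form $P_d|_{E_0}$ is squarefree. If a reduced plane curve of degree $d$ has $c$ irreducible components, then the multiplicities $m_x$ of its points satisfy
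$$\sum_x \binom{m_x}{2} \le \binom{d-1}{2} + c - 1,$$
see \cite[Section 5.4]{Fu}. By the claim and \eqref{pairs}, we get $c = d$. Thus $F_\e|_E$ splits into factors of degree one for all small $\e$. Splitting into factors of degree at most one is a Zariski closed condition on the polynomials of degree at most $d$. Since $F_\e$ is a polynomial in $\e$, the condition also holds for $\e = 1$. \par

So the restriction of $P$ to a general plane splits. By Bertini's theorem, all irreducible complex factors of $P$ have degree one. We can write them as $\ell_i - b_i$ with $b_i \in \CC$. Complex conjugation permutes these factors and fixes the pairwise non-proportional forms $\ell_i$. Hence all $b_i$ are real.
\end{proof}

\begin{Corollary} \label{sets}
Let $S$ be an arbitrary subset of $\RR^n$, $n \ge 3$. Then $\delta(S)$ exists. It is positive if and only if $S$ is not Zariski dense and the components of codimension one of its Zariski closure are hyperplanes whose reflections generate a finite group $W$. In this case, $\delta(S) = 1/|W|$.
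\end{Corollary}

\begin{proof}
If $S$ is Zariski dense, then $\delta(S) = 0$. Otherwise, the polynomial $P$ of Lemma \ref{gcd} is the reduced equation of the union of the components of codimension one. The assertion follows from that lemma and Theorem \ref{main}.
\end{proof}

The last example shows that the assumption $n \ge 3$ cannot be dropped.

\begin{Example}
{\rm Let $z = x_1 + ix_2$. The harmonic polynomials $\operatorname{Im}\,(z^2 - 2i)^j$, $j \ge 1$, have degree $2j$ and vanish on the hyperbola $x_1x_2 = 1$. So at least a quarter of the harmonic polynomials of the plane are multiples of the irreducible polynomial $x_1x_2 - 1$. By Proposition \ref{cylinder}, this proportion drops to zero as soon as a third variable is added.}
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
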